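\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\spn}{span}

\title{Coloring the Intersection of a General Matroid and\\ Partition Matroids by Single Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Arndt, Moseley, Pruhs and Zlatin that the intersection of a general matroid $M_1$ and partition matroids $M_2,\ldots,M_k$ can be colored in polynomial time with $1+\sum_{i=1}^k(\chi(M_i)-1)$ colors. Our algorithm repeatedly colors one element and uncolors at most one other, guided by integer levels. Each iteration raises the sum of the levels by one, and a double count shows that no level exceeds the number of elements. The proof uses no exchange digraph, no augmenting paths, and no matroid union theorem or algorithm.
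\end{abstract}

\section{Introduction}

Many covering problems ask for a partition of a set into few pieces, each of which must satisfy several matroid constraints. Their common form is the matroid intersection coloring problem:
\begin{itemize}
\item We are given loopless matroids $M_i=(X,\mathcal I_i)$, $i\in[k]$, on a set $X$ of $n\ge1$ elements.
\item A coloring of some or all of $X$ is \emph{feasible} if each color class is independent in every $M_i$.
\item We want to color all of $X$ feasibly with few colors. The least possible number is written $\chi(\cap_{i=1}^k M_i)$.
\end{itemize}

The early existential bounds for general matroids were proved topologically \cite{AB,ABGK,BG}. They were recently superseded by the following result of Aharoni, Berger, Jo\'o, Kotlar and Ziv, whose proof is combinatorial but gives no efficient algorithm.

\begin{theorem}[\cite{ABJKZ}]\label{thm:exist}
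All loopless matroids $M_1,\ldots,M_k$ on a common ground set satisfy
$\chi(\cap_{i=1}^k M_i)\le 1+\sum_{i=1}^k(\chi(M_i)-1)$.
\end{theorem}

Polynomial-time algorithms attain this bound in the following settings.
\begin{itemize}
\item \textbf{One matroid.} This is Edmonds' matroid partition algorithm \cite{Edmonds}.
\item \textbf{One general matroid and $k-1$ partition matroids.} Arndt, Moseley, Pruhs and Zlatin \cite{AMPZ} augment along carefully chosen paths in Edmonds' exchange digraph.
\item \textbf{One general matroid and $k-1$ represented matroids.} Arndt, Geelen and Swamy \cite{AGS} combine the ideas of \cite{AMPZ} with tensor products.
\item \textbf{$k$ general matroids.} B\'erczi, Chandrasekaran, Chekuri, Liu and Ravi \cite{BCCLR} give an algorithm built on matroid union, which also works for online list coloring.
\end{itemize}

\subsection{Our Results}

We give a simpler proof of the main theorem of \cite{AMPZ}. As in that paper, $M_1$ is given by an independence oracle, and the partition matroids are given explicitly and may have arbitrary capacities.

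\begin{theorem}[\cite{AMPZ}]\label{thm:main}
Let $M_1$ be a general matroid and let $M_2,\ldots,M_k$ be partition matroids on the same ground set. A feasible coloring of $\cap_{i=1}^k M_i$ with at most $1+\sum_{i=1}^k(\chi(M_i)-1)$ colors can be found in polynomial time.
\end{theorem}

\noindent\textbf{Comparison with earlier proofs.}
The proof in \cite{AMPZ} shows that color-chordless paths in the exchange digraph can be augmented, constructs a layered subgraph in which all paths are color-chordless, shows by a cut argument that this subgraph reaches an uncolored element, and then finds a path in it that respects the partition matroids. The simplest earlier proof that we know is that of \cite{BCCLR}. Its algorithm solves a matroid union problem for each test that it makes. Its key lemma performs simultaneous exchanges around a shortest cycle of an exchange digraph, and justifies them by Krogdahl's unique matching lemma \cite{Krogdahl}.

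Both proofs thus have to control many exchanges made at once. We only ever exchange one element for another in a single independent set, and all that we need from matroid theory is two elementary facts about spans. The gain is confined to Theorem~\ref{thm:main}: we do not recover the more general theorem of \cite{BCCLR}.

\medskip
\noindent\textbf{Our algorithm and its origins.}
Every colored element carries a level. An uncolored element takes a color that the partition matroids currently allow. If this creates a circuit of $M_1$, it displaces an element of that circuit of the lowest possible level, and is itself placed one level higher.

Levels of this kind come from the push--relabel method \cite{GT}. They were used for matroid partition by Frank and Mikl\'os \cite{FM} and by Quanrud \cite{Quanrud}, and a similar displacement rule appears in cuckoo hashing \cite{KA}. The invariant of the matroid algorithms is, roughly, that an element of level greater than $s$ is spanned by the elements of level at least $s$ in \emph{every} class. Our observation is that it is enough to have this in \emph{some} $\chi(M_1)$ classes, which may depend on the element and on the time. The partition matroids may then forbid all the other colors. Lemma~\ref{lem:open} below is the usual greedy count, which also appears in \cite{AMPZ}, and the double count in Lemma~\ref{lem:levels} plays the role of their cut argument.

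\medskip
\noindent\textbf{Organization of paper.}
Section~\ref{sec:prelim} records the two facts about spans. Section~\ref{sec:alg} describes the algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:ext} extends the proof to lists and conflict graphs.

\section{Preliminaries}\label{sec:prelim}

We write $S+u$ for $S\cup\{u\}$ and $S-y$ for $S\setminus\{y\}$. A \textbf{partition matroid} is given by a partition of $X$ into parts with positive integer capacities; a set is independent if it has at most $d$ elements in each part of capacity $d$. Its chromatic number is the maximum of $\lceil |P|/d\rceil$ over its parts $P$, where $d$ is the capacity of $P$.

Let $M$ be a loopless matroid with rank function $r$. A \textbf{circuit} is a minimal dependent set. The \textbf{span} of $S$ is $\spn(S)=\{x: r(S+x)=r(S)\}$. It has the same rank as $S$, and it can only grow when elements are added to $S$. If $S$ is independent and $u\notin S$, then $u\in\spn(S)$ exactly when $S+u$ is dependent.

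\begin{fact}\label{fact:swap}
Let $S$ be independent, let $C\subseteq S+u$ be a circuit, and let $y\in C-u$. Then $S-y+u$ is independent and has the same span as $S$.
\end{fact}
\begin{proof}
Both $u$ and $y$ lie in $C$, and each element of a circuit is spanned by the others. So $S$ and $S-y+u$ both have span $\spn(S+u)$. Hence $S-y+u$ has rank $|S|$, which is its size.
\end{proof}

\begin{fact}\label{fact:size}
Every set $S$ satisfies $|\spn(S)|\le\chi(M)\,|S|$.
\end{fact}
\begin{proof}
The ground set is a union of $\chi(M)$ independent sets, and each of them has at most $r(S)\le|S|$ elements in $\spn(S)$.
\end{proof}

\section{Matroid Intersection Coloring Algorithm}\label{sec:alg}

In this section we prove Theorem~\ref{thm:main}. Spans and circuits always refer to $M_1$, and $B=\sum_{i=2}^k(\chi(M_i)-1)$.

\subsection{Algorithm Description}

\noindent\textbf{Input:} The matroids $M_1,\ldots,M_k$ and an integer $\alpha\ge1$.

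\smallskip
\noindent\textbf{Output:} A feasible coloring of $X$ with $\alpha+B$ colors, provided that $\alpha\ge\chi(M_1)$.

\smallskip
\noindent\textbf{Loop Invariant:} The current partial coloring is feasible. Each colored element has a positive integer \emph{level}, and after $q$ iterations these levels sum to $q$.

\medskip
For $j\in[\alpha+B]$, let $S_j$ be the current set of elements of color $j$, and let $S_j^s$ consist of those of level at least $s$. Thus $S_j=S_j^1\supseteq S_j^2\supseteq\cdots$.

\medskip
\noindent\textbf{Description of the Algorithm:} Start with nothing colored. While some element is uncolored, do the following, making all choices arbitrarily.
\begin{enumerate}
\item Pick an uncolored element $u$. Call a color $j$ \emph{open} if $S_j+u$ is independent in $M_2,\ldots,M_k$.
\item Find the least $t\ge1$ such that $S_j^t+u\in\mathcal I_1$ for some open color $j$, and fix such a $j$.
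\item If $t>1$, uncolor an element $y$ of level $t-1$ that lies on a circuit in $S_j^{t-1}+u$.
\item Give $u$ color $j$ and level $t$.
\end{enumerate}

\subsection{Algorithm Analysis}

Lemma~\ref{lem:open} is the only place where we use that $M_2,\ldots,M_k$ are partition matroids. Lemma~\ref{lem:step} examines one iteration, and Lemma~\ref{lem:levels} bounds the levels.

\begin{lemma}\label{lem:open}
If the current coloring is feasible, then at least $\alpha$ colors are open.
\end{lemma}
\begin{proof}
Let $i\ge2$, and let $P$ be the part of $M_i$ containing $u$, with capacity $d$. The matroid $M_i$ rules out a color only if $d$ elements of $P-u$ have that color. Since $|P-u|<d\,\chi(M_i)$, it rules out at most $\chi(M_i)-1$ colors. So at most $B$ of the $\alpha+B$ colors are not open.
\end{proof}

\begin{lemma}\label{lem:step}
Each iteration is well defined and preserves the loop invariant. Moreover, none of the sets $\spn(S_j^s)$ ever loses an element.
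\end{lemma}
\begin{proof}
The number $t$ exists because some color $j$ is open, $S_j^t$ is empty for large $t$, and $u$ is not a loop. Only the class of the chosen color $j$ changes. It becomes a subset of $S_j+u$, so it stays independent in $M_2,\ldots,M_k$.

If $t=1$, then $S_j+u\in\mathcal I_1$, nothing is uncolored, and the level sum grows by one.

If $t>1$, then $S_j^{t-1}+u$ contains a circuit $C$, by the minimality of $t$. As $S_j^t+u$ is independent, $C-u$ has an element $y$ of level exactly $t-1$, so Step~3 can be carried out. For $s\ge t$, the set $S_j^s$ loses no element. For $s<t$, we have $C\subseteq S_j^s+u$, and $S_j^s$ is replaced by $S_j^s-y+u$. By Fact~\ref{fact:swap}, this set has the same span and is independent in $M_1$; the case $s=1$ gives feasibility. The level sum grows by $t-(t-1)=1$.
\end{proof}

\begin{lemma}\label{lem:levels}
If $\alpha\ge\chi(M_1)$, then $t\le n$ in every iteration.
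\end{lemma}
\begin{proof}
Consider the moment just after Step~2. Let $n_s=\sum_j|S_j^s|$ be the number of colored elements of level at least $s$, and fix $s$ with $1\le s<t$.

By the minimality of $t$, we have $u\in\spn(S_j^s)$ for every open color $j$, and hence for at least $\alpha$ colors. The same was true of each colored element of level greater than $s$ in the iteration that gave it its present level, and it is still true, because spans never shrink. So each of these $n_{s+1}+1$ elements lies in at least $\alpha$ of the sets $\spn(S_j^s)$. By Fact~\ref{fact:size},
\[
\alpha\,(n_{s+1}+1)\;\le\;\sum_j|\spn(S_j^s)|\;\le\;\chi(M_1)\sum_j|S_j^s|\;\le\;\alpha\,n_s .
\]
Since $u$ is uncolored, we obtain $n>n_1>n_2>\cdots>n_t\ge0$, and so $t\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha=\chi(M_1)$, then the level sum never exceeds $n^2$, by Lemma~\ref{lem:levels}. It grows by one in each iteration, so the algorithm stops within $n^2$ iterations, with all of $X$ feasibly colored.

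We need not know $\chi(M_1)$. Run the algorithm for $\alpha=1,2,\ldots$, abandoning each run that has not stopped after $n^2$ iterations. The first run to stop has $\alpha\le\chi(M_1)\le n$. By Lemma~\ref{lem:step}, its coloring is feasible, and it uses at most $\chi(M_1)+B=1+\sum_{i=1}^k(\chi(M_i)-1)$ colors. Each iteration takes polynomial time, as we spell out next.
\end{proof}

\subsection{Runtime Analysis}

The open colors are read off from the parts containing $u$. For each open color $j$, add the elements of $S_j$ to $\{u\}$ one at a time, highest level first, testing independence in $M_1$ after each addition. If the set never becomes dependent, take this $j$ and $t=1$.

Otherwise, let $y_j$ be the first element whose addition makes the set dependent, and let $s_j$ be its level. Then $y_j$ lies on a circuit in $S_j^{s_j}+u$, while $S_j^{s_j+1}+u$ is independent. So if all open colors fall into this case, we choose $j$ to minimize $s_j$, and take $t=s_j+1$ and $y=y_j$.

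The classes are disjoint, so an iteration makes fewer than $n$ oracle calls, and a run makes fewer than $n^3$. If $\chi(M_1)$ is computed beforehand, as it is in \cite{AMPZ}, then one run suffices.

\subsection{Coloring a Matroid Intersection on an Example}

Let $M_1$ be the graphic matroid of the complete graph on $\{a,b,c,d\}$. Let $M_2$ have parts $\{ab,cd\}$, $\{ac,bd\}$ and $\{ad,bc\}$, each of capacity one. We take $\alpha=\chi(M_1)=2$, and $B=1$. The first five iterations may produce
\[
S_1=\{ac,bc\},\qquad S_2=\{ad,bd\},\qquad S_3=\{cd\},
\]
with all levels equal to $1$. For $u=ab$, the open colors are $1$ and $2$, and both classes span $ab$. So $t=2$, and $ab$ may take color $1$ by displacing $ac$. For $u=ac$, the open colors are $1$ and $3$. The class $S_3$ does not span $ac$, so $ac$ takes color $3$ and level $1$. The algorithm stops after seven iterations, and the levels sum to seven.

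\section{Extensions}\label{sec:ext}

The analysis needs only a supply of open colors, so it tolerates further constraints.

\begin{theorem}\label{thm:list}
In the setting of Theorem~\ref{thm:main}, let $G$ be a simple graph on $X$, and let each $x\in X$ have a list $L_x$ of at least $\deg_G(x)+\chi(M_1)+B$ colors. In polynomial time one can find a feasible coloring in which each $x$ has a color from $L_x$, and adjacent elements have different colors.
\end{theorem}
\begin{proof}
In Step~1, require in addition that an open color belong to $L_u$ and appear on no neighbor of $u$. By the count in Lemma~\ref{lem:open}, at least $\alpha=\chi(M_1)$ colors are open. The new constraints are maintained, since only open colors are assigned. The proofs of Lemmas~\ref{lem:step} and~\ref{lem:levels} do not depend on the total number of colors and apply unchanged. So the algorithm stops within $n^2$ iterations.
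\end{proof}

When $G$ has no edges, this is the list coloring theorem of \cite{AMPZ}. When $k=1$ and $G$ has maximum degree $\Delta$, it colors the intersection of a graph and a matroid with $\Delta+\chi(M_1)$ colors, one fewer than in \cite{AMPZ}. Theorem~\ref{thm:list} also follows from \cite[Section~4]{BCCLR}.

\section{Conclusion}

Theorem~\ref{thm:main} needs only one exchange per iteration and one double count. The proof depends on spans never shrinking, and this is what fails for two general matroids: displacing an element to repair $M_2$ may shrink a span in $M_1$. We leave open whether the bound of Theorem~\ref{thm:exist} can be attained for general matroids by an algorithm that is equally local.

\begin{thebibliography}{99}

\bibitem{AB} R.~Aharoni and E.~Berger. The intersection of a matroid and a simplicial complex. \emph{Trans. Amer. Math. Soc.} 358 (2006), 4895--4917.

\bibitem{ABGK} R.~Aharoni, E.~Berger, H.~Guo and D.~Kotlar. Coloring, list coloring, and fractional coloring in intersections of matroids. \emph{Combinatorica} 45 (2025), article 46.

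\bibitem{ABJKZ} R.~Aharoni, E.~Berger, A.~Jo\'o, D.~Kotlar and R.~Ziv. The chromatic number of the intersection of matroids. arXiv:2612.35205.

\bibitem{AGS} S.~Arndt, J.~Geelen and C.~Swamy. Improved guarantees for matroid-intersection coloring using tensor products. arXiv:2612.37264.

\bibitem{AMPZ} S.~Arndt, B.~Moseley, K.~Pruhs and M.~Zlatin. Efficiently coloring the intersection of a general matroid and combinatorial matroids. arXiv:2508.19473. Preliminary version in IPCO 2026.

\bibitem{BCCLR} K.~B\'erczi, K.~Chandrasekaran, C.~Chekuri, S.~Liu and R.~Ravi. A simple polynomial-time list coloring algorithm for the intersection of matroids. arXiv:2612.48690.

\bibitem{BG} E.~Berger and H.~Guo. Coloring the intersection of two matroids. \emph{Proc. Amer. Math. Soc.} 153 (2025), 4145--4154.

\bibitem{Edmonds} J.~Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards} 69B (1965), 67--72.

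\bibitem{FM} A.~Frank and Z.~Mikl\'os. Simple push-relabel algorithms for matroids and submodular flows. \emph{Japan J. Indust. Appl. Math.} 29 (2012), 419--439.

\bibitem{GT} A.~V. Goldberg and R.~E. Tarjan. A new approach to the maximum-flow problem. \emph{J. ACM} 35 (1988), 921--940.

\bibitem{KA} M.~Khosla and A.~Anand. A faster algorithm for cuckoo insertion and bipartite matching in large graphs. arXiv:1611.07786.

\bibitem{Krogdahl} S.~Krogdahl. The dependence graph for bases in matroids. \emph{Discrete Math.} 19 (1977), 47--59.

\bibitem{Quanrud} K.~Quanrud. Faster exact and approximation algorithms for packing and covering matroids via push-relabel. arXiv:2303.01478.

\end{thebibliography}

\end{document}
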